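\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{exam}[theorem]{Example}
\newtheorem{ques}{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\ND}{\mathcal{N}_\Delta^{X^2}}
\newcommand{\KD}{\mathcal{K}(X^2\setminus\Delta)}
\newcommand{\tq}{\ge_T}
\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\res}{\mathord{\restriction}}
\newcommand{\cl}[1]{\overline{#1}}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title{Directed Sets of the Diagonal -- Tukey Rejection Beyond Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feng and Gartside proved that a totally bounded uniformity of cofinality $\kappa$ has the Tukey type of $[\kappa]^{<\omega}$. We extend the lower bound in this theorem to filters which need not be uniformities. It follows that if $A$ is a functionally bounded subset of a space $X$, and its closure in $\beta X$ has weight $\kappa$, then the neighborhood filter of the diagonal of $X$ is Tukey above $[\kappa]^{<\omega}$.

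The compact sets off the diagonal behave differently. In ZFC there is a pseudocompact space $X$ of weight $\ctm$ such that $\KD$ has calibre $(\omega_1,\omega)$. Whether a non-metrizable sequentially compact space can have this property is independent of ZFC.

This answers the seven open parts of a question of Feng and Gartside: five in ZFC, and two by a consistent counterexample.
\end{abstract}

\section{Introduction}

The Tukey order compares directed sets by their cofinal behavior. Among directed sets of cofinality $\kappa$ the largest is $[\kappa]^{<\omega}$, the family of finite subsets of $\kappa$. A directed set which is not Tukey above $[\omega_1]^{<\omega}$ is said to have \emph{calibre $(\omega_1,\omega)$}.

The diagonal $\Delta$ of a space $X$ gives rise to two directed sets: its neighborhood filter, $\ND$, and the family, $\KD$, of compact sets missing it. (Spaces are assumed to be Tychonoff, and uniformities separated.) For compact $X$ the two are Tukey equivalent, and they detect metrizability. Cascales, Orihuela and Tkachuk \cite{COT} showed that a compact $X$ is metrizable if $\KD$ is Tukey below $\K(M)$ for a separable metrizable $M$. Gartside and Morgan \cite{GM} showed that calibre $(\omega_1,\omega)$ is enough. The `rejection' theorem of Feng and Gartside \cite[Theorem~3.1]{FG} goes further: a totally bounded uniformity of cofinality $\kappa$ is Tukey equivalent to $[\kappa]^{<\omega}$. Related computations for free topological groups over totally bounded uniform spaces have since been made by Gong and Peng \cite{GP}.

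Without compactness $\ND$ need not be a uniformity, and its link with $\KD$ is lost. Feng and Gartside asked how much survives \cite[Question~1]{FG}. Suppose that (A) $\ND$, or (B) $\KD$, has calibre $(\omega_1,\omega)$. Is $X$ compact and metrizable if it is (i) countably compact, or (ii) pseudocompact? Does the same hold for a (closed) subset of $X$ which is (iii) countably compact, or (iv) pseudocompact? They proved (A)(i) in \cite[Proposition~3.6]{FG}, and left the other seven parts open.

Theorem~\ref{th:filter} strengthens the rejection theorem. It applies to any filter which contains a uniformity and satisfies a weak form of total boundedness. We deduce, in Theorem~\ref{th:diag}, that $\ND\tq[\kappa]^{<\omega}$ whenever $X$ has a functionally bounded subset whose closure in $\beta X$ has weight $\kappa$. So every part of (A) has a positive answer, and so do the analogues for larger cardinals. Example~\ref{ex:plank} shows that the inequality cannot be improved to an equivalence, even for countably compact spaces.

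For (B) rejection fails. Theorem~\ref{th:pc} gives, in ZFC, a pseudocompact dense subspace $X$ of $2^{\ctm}$ for which $\KD$ has calibre $(\omega_1,\omega)$. This refutes (B)(ii) and (B)(iv). Theorem~\ref{th:force} gives a consistent counterexample to (B)(i) and (B)(iii), which is sequentially compact and locally compact. By Theorem~\ref{th:oca}, the Open Coloring Axiom excludes counterexamples with either of these two properties. We do not decide whether (B)(i) has a counterexample of some other kind in ZFC; see Section~\ref{ssec:VP}.

\section{Directed Sets of the Diagonal}

Filters are ordered by reverse inclusion, and the family $\K(Y)$ of compact subsets of $Y$ by inclusion. For directed sets, $P\tq Q$ means that there is a \emph{Tukey map} from $Q$ to $P$, that is, a map taking unbounded sets to unbounded sets. This holds if some order-preserving map from $P$ to $Q$ has cofinal image. We write $P=_TQ$ if $P\tq Q\tq P$. The product $P\times Q$ is the least upper bound of $P$ and $Q$.

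Let $\kappa$ be infinite. Then $[\kappa]^{<\omega}\tq P$ exactly when $\cof(P)\le\kappa$. Also, $P\tq[\kappa]^{<\omega}$ exactly when some family $(p_\alpha)_{\alpha<\kappa}$ in $P$ is unbounded on every infinite set of indices. If there is no such family, $P$ has \emph{calibre $(\kappa,\omega)$}. Calibres pass downwards in the Tukey order. See \cite{FG} for background on these notions, and \cite{Eng} for topology.

For $V\subseteq X^2$ and $F\subseteq X$, let $V^n[F]$ be the set of points reached from $F$ by $n$ steps along $V$. A subset $A$ of a space $X$ is \emph{functionally bounded} if each continuous real-valued function on $X$ is bounded on $A$. Pseudocompact subspaces, and so countably compact subspaces, are functionally bounded.

\begin{lemma}\label{l:three}
If $A$ is functionally bounded in $X$ and $N\in\ND$, then $A\subseteq N^3[F]$ for some finite $F$.
\end{lemma}
\begin{proof}
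We may assume that $N=\bigcup\{W\times W:W\in\mathcal{W}\}$ for an open cover $\mathcal{W}$. If no $F$ works, choose $a_k\in A\setminus N^3[\{a_j:j<k\}]$ and $a_k\in W_k\in\mathcal{W}$, for $k<\omega$. No member of $\mathcal{W}$ meets two of the $W_k$, so they form a discrete family. Take continuous $h_k$ with $h_k(a_k)=k$, vanishing off $W_k$. Then $\sum_kh_k$ is continuous and unbounded on $A$.
\end{proof}

\begin{lemma}\label{l:sep}
If $K$ is an infinite compact space of weight $\kappa$, then there are continuous $f_\alpha:K\to[0,1]$, for $\alpha<\kappa$, with $\|f_\alpha-f_\beta\|_\infty\ge1/2$ whenever $\alpha\ne\beta$.
\end{lemma}
\begin{proof}
For $\kappa=\omega$ take functions of norm one with disjoint cozero sets. For $\kappa>\omega$ use recursion. As $K$ does not embed in $[0,1]^\alpha$, there are $x\ne y$ with $f_\beta(x)=f_\beta(y)$ for all $\beta<\alpha$. Choose $f_\alpha$ with $f_\alpha(x)=0$ and $f_\alpha(y)=1$.
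\end{proof}

\section{`Rejecting' Directed Sets Without Compactness}

\subsection{Filters Containing a Uniformity}

\begin{theorem}\label{th:filter}
Let $\mathcal{U}$ be a uniformity on a set $X$, let $A\subseteq X$ be infinite, and let $\kappa=\cof(\mathcal{U}\res A)$. Let $\mathcal{V}\supseteq\mathcal{U}$ be a filter of supersets of $\Delta$. Suppose there is an $n\ge1$ such that for each $V\in\mathcal{V}$ some finite $F\subseteq X$ has $A\subseteq V^n[F]$. Then $\mathcal{V}\tq[\kappa]^{<\omega}$.
\end{theorem}
\begin{proof}
The argument is in the style of the Arzel\`a--Ascoli theorem. The hypothesis, applied to members of $\mathcal{U}$, shows that $\mathcal{U}\res A$ is totally bounded. So the completion of $A$ is an infinite compact space of weight $\kappa$. Restrict the functions of Lemma~\ref{l:sep} to the dense subset $A$. By Kat\v{e}tov's theorem \cite{Kat}, a uniformly continuous map from a subspace of a uniform space into $[0,1]$ extends to such a map on the whole space. We obtain uniformly continuous $f_\alpha:X\to[0,1]$, for $\alpha<\kappa$, with
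\[\sup_{a\in A}|f_\alpha(a)-f_\beta(a)|\ge 1/2\qquad(\alpha\ne\beta).\]
Set $U_\alpha=\{(x,y):|f_\alpha(x)-f_\alpha(y)|<1/(8n)\}$. This is in $\mathcal{U}$, hence in $\mathcal{V}$.

Suppose some $V\in\mathcal{V}$ is contained in $U_\alpha$ for infinitely many $\alpha$. Take a finite $F$ with $A\subseteq V^n[F]$. Among these indices there are $\alpha\ne\beta$ with $|f_\alpha-f_\beta|<1/8$ on $F$. In $n$ steps along $V$, each of $f_\alpha$ and $f_\beta$ changes by less than $1/8$. Hence $|f_\alpha-f_\beta|<3/8$ on $A$, a contradiction. So $(U_\alpha)_{\alpha<\kappa}$ is unbounded in $\mathcal{V}$ on every infinite set of indices.
\end{proof}

The theorem of Feng and Gartside is the case $\mathcal{V}=\mathcal{U}$, $A=X$ and $n=1$. The number $n$ cannot be allowed to depend on $V$: on the unit ball of $\ell_2(\omega_1)$, take the weak uniformity for $\mathcal{U}$ and the norm uniformity for $\mathcal{V}$.

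\subsection{Neighborhoods of the Diagonal}

\begin{theorem}\label{th:diag}
Let $A$ be an infinite functionally bounded subset of a space $X$, and let $\kappa$ be the weight of its closure in $\beta X$. Then $\ND\tq[\kappa]^{<\omega}$.

In particular, $\ND\tq[w(\beta X)]^{<\omega}$ for every infinite pseudocompact $X$.
\end{theorem}
\begin{proof}
Let $\mathcal{U}$ be the uniformity which $X$ inherits from $\beta X$. Then $\mathcal{U}\subseteq\ND$ and $\cof(\mathcal{U}\res A)=\kappa$. By Lemma~\ref{l:three}, Theorem~\ref{th:filter} applies with $n=3$.
\end{proof}

A second countable pseudocompact space is compact, so this settles (A).

\begin{corollary}
Let $\kappa$ be infinite. If $\ND$ has calibre $(\kappa^+,\omega)$, then every functionally bounded subset of $X$ has weight at most $\kappa$.

If $\ND$ has calibre $(\omega_1,\omega)$, then every pseudocompact subspace of $X$, closed or not, is compact and metrizable.
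\end{corollary}

Unlike in the compact case, types other than $[\kappa]^{<\omega}$ do occur. Below, $\omega_1^{\omega_1}$ has the pointwise order.

\begin{exam}\label{ex:plank}
The countably compact space $X=\omega_1\times(\omega_1+1)$ has $\ND=_T[\omega_1]^{<\omega}\times\omega_1^{\omega_1}$. This is not Tukey equivalent to any $[\kappa]^{<\omega}$.
\end{exam}
\begin{proof}
A \emph{box} is an open product of two intervals; there are $\omega_1$ boxes. Consider the $\omega_1$ pairs $(\gamma,\mathcal{R})$ where $\gamma<\omega_1$ and $\mathcal{R}$ is a finite family of boxes covering $X\setminus((\gamma,\omega_1)\times\{\omega_1\})$. For $g\in\omega_1^{\omega_1}$ define a neighborhood of $\Delta$ by
\[N(\gamma,\mathcal{R},g)=\bigcup_{R\in\mathcal{R}}R^2\ \cup\bigcup_{\gamma<\delta<\omega_1}\big((\gamma,\delta]\times(g(\delta),\omega_1]\big)^2 .\]

These sets are cofinal. Indeed, fix $N\in\ND$, and call $S\subseteq X$ \emph{small} if $S^2\subseteq N$. Increasing unions of small sets are small. By the pressing down lemma there are $\gamma$ and $g$ such that the box $(\gamma,\omega_1)\times(\gamma,\omega_1)$, and all the boxes $(\gamma,\delta]\times(g(\delta),\omega_1]$, are small. As $[0,\gamma]$ is compact and countable, pressing down again gives $\gamma'$ such that $(\gamma',\omega_1)\times[0,\gamma]$ is a finite union of small boxes. Finitely many small boxes also cover the compact set $([0,\gamma]\times(\omega_1+1))\cup([0,\gamma']\times[0,\gamma])$. So $N$ contains some $N(\gamma,\mathcal{R},g)$.

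Thus $(E,g)\mapsto\bigcap_{(\gamma,\mathcal{R})\in E}N(\gamma,\mathcal{R},g)$, for finite sets $E$ of pairs, is order-preserving with cofinal image. Hence $[\omega_1]^{<\omega}\times\omega_1^{\omega_1}\tq\ND$.

Conversely, $\ND\tq[\omega_1]^{<\omega}$ by Theorem~\ref{th:diag}. For $g\in\omega_1^{\omega_1}$ put $g^*(\delta)=\sup_{\beta\le\delta}g(\beta)$ and
\[N_g=(\omega_1\times\omega_1)^2\cup\bigcup_{\delta<\omega_1}\big([0,\delta]\times(g^*(\delta),\omega_1]\big)^2.\]
Given $N\in\ND$, choose $h\in\omega_1^{\omega_1}$ with $((\delta,\omega_1),(\delta,h(\delta)))\in N$ for all $\delta$. If $N\subseteq N_g$ then $g\le h$. So $g\mapsto N_g$ is a Tukey map, and the equivalence follows.

Finally, $\omega_1^{\omega_1}$ is countably directed and has cofinality at least $\omega_2$. So the product has calibre $(\omega_2,\omega)$ and cofinality at least $\omega_2$. No $[\kappa]^{<\omega}$ has both properties.
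\end{proof}

\section{Compact Sets off the Diagonal}

\subsection{A Pseudocompact Example in ZFC}

A space is \emph{selectively sequentially pseudocompact} \cite{DS} if for any non-empty open sets $O_n$, $n<\omega$, there are $x_n\in O_n$ such that $(x_n)_n$ has a convergent subsequence. Such a space is clearly pseudocompact.

\begin{theorem}\label{th:pc}
There is a dense, selectively sequentially pseudocompact subspace $X$ of $2^{\ctm}$ such that $\KD$ has calibre $(\omega_1,\omega)$. In particular, $X$ is pseudocompact, has weight $\ctm$, and is not metrizable.
\end{theorem}

Let $I=\ctm\times\omega_1$, let $\Sigma$ be the set of points of $2^I$ with countable support, and let $\pi_i$ be the $i$th projection. Note that $|\Sigma|=\ctm$. The space $X$ will be a one-to-one continuous image of the following space.

\begin{proposition}\label{p:Y}
There are a set $Y\subseteq2^\omega$, a locally compact and locally countable topology on $Y$ finer than the Cantor set topology, and a continuous $g:Y\to\Sigma$, such that:

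(1) $\K(Y)$ has calibre $(\omega_1,\omega)$, and

(2) for each continuous $h:\omega+1\to\Sigma$ there are uncountably many embeddings $e:\omega+1\to Y$, with pairwise disjoint ranges, such that $g\circ e=h$.
\end{proposition}

We build $Y$ by van Douwen's technique \cite{vD} of refining a separable metric topology in $\ctm$ steps; compare also \cite[Example~9.1]{AMP}. That technique supplies limits for sequences of points. Here we need limits for sequences of compact sets, compatible with $g$. The treatment of $\Sigma$ is akin to the proof in \cite{GMam} that a $\Sigma$-product of copies of $\omega$ has calibre $(\omega_1,\omega)$.

Call a space \emph{simple} if it is non-empty, compact, countable and of finite scattered height. By the Mazurkiewicz--Sierpi\'nski theorem each simple space is homeomorphic to an ordinal less than the ordinal power $\omega^\omega$. So we may fix a countable set $\mathcal{L}$ of representatives for the simple spaces. Each of them has only countably many clopen subsets.

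An \emph{approximation} is a pair $(Y,g)$ where $Y\subseteq2^\omega$ carries a topology finer than the Cantor set topology, every point of $Y$ has a simple open neighborhood, and $g:Y\to\Sigma$ is continuous. The two topologies agree on compact subsets of $Y$, and every non-empty compact subset lies in a simple open set. An approximation $(Y',g')$ \emph{extends} $(Y,g)$ if $Y$ is an open subspace of $Y'$ and $g\subseteq g'$. The union of a chain of approximations, with all their open sets as a base, is an approximation extending each of them.

A \emph{chart} is a homeomorphism of some $L\in\mathcal{L}$ onto an open subset of $Y$. A sequence $(e_k)_{k<\omega}$ of charts with common domain $L$ is \emph{convergent} if
\begin{itemize}
\item[(C1)] it converges uniformly, in $2^\omega$, to an injective map $e_\omega:L\to2^\omega$, and
\item[(C2)] for each $i\in I$, the sequence of functions $\pi_i\circ g\circ e_k$ is eventually constant.
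\end{itemize}
A point $t\in L$ is \emph{stable} for this sequence if it has a clopen neighborhood $V$ such that the sequence of sets $e_k(V)$ is eventually constant.

\begin{lemma}\label{l:extend}
Let $(e_k)_k$ be a convergent sequence of charts in $(Y,g)$, with $e_\omega(t)\notin Y$ for every unstable $t$. Then $(Y,g)$ has an extension $(Y',g')$, with $Y'\setminus Y$ countable, in which $\bigcup_ke_k(L)$ lies in a compact set.
\end{lemma}
\begin{proof}
Define $q:L\times(\omega+1)\to2^\omega$ by $q(t,k)=e_k(t)$. It is continuous, so it is a quotient map onto its image $K$, which is countable and compact in the Cantor set topology. Fix $m$ such that the $m$th derived set $L^{(m)}$ is empty. Each point of $K\setminus e_\omega(L)$ has a neighborhood in $K$ covered by finitely many of the $e_k(L)$. So $K^{(m)}\subseteq e_\omega(L)$, and $K^{(2m)}=\emptyset$. Thus $K$ is simple.

Let $O$ be the open set of stable points. If $t\in O$, take a clopen $V\ni t$, a compact $C\subseteq Y$ and $k_0$ with $e_k(V)=C$ for $k_0\le k<\omega$. As $C$ is closed in $2^\omega$, the map $q$ sends all of $V\times[k_0,\omega]$ into $C$, where the two topologies agree. This has three consequences. The set
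\[Z=q^{-1}(Y)=(L\times\omega)\cup(O\times\{\omega\})\]
is open. The map $q\res Z$ is continuous into $Y$. And $K\cap Y=\bigcup_{k<\omega}e_k(L)$ is open in $Y$.

If $G$ is open in $Y$, then $q^{-1}(G)$ is open, and so $G\cap K$ is open in $K$. Hence $K\cap Y$ is open in both $K$ and $Y$, and they induce the same topology on it. So $Y'=Y\cup K$ has a topology in which $Y$ and $K$ are open subspaces. It is finer than the Cantor set topology.

By (C2), the map $g\circ q$ on $L\times\omega$ extends to a continuous $\tilde g:L\times(\omega+1)\to2^I$. Its values lie in $\Sigma$, which is closed under limits of sequences. By continuity, $\tilde g=g\circ q$ on $Z$. By (C1), $q$ is injective off $Z$. So $\tilde g$ is constant on the fibers of $q$, and induces a continuous map $K\to\Sigma$ which agrees with $g$ on $K\cap Y$. Let $g'$ be the union of this map and $g$.
\end{proof}

A \emph{tree of charts} is a family $(e_s)_{s\in2^{<\omega}}$ of charts with a common domain which has two properties. First, for each $b\in2^\omega$ the sequence $(e_{b\res k})_k$ is convergent, with limit $e_b$ say. Second, if $b\ne b'$ and $t$ is unstable along both branches, then $e_b(t)\ne e_{b'}(t)$.

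\begin{lemma}\label{l:tree}
Let $c_\xi:L\to Y$, for $\xi<\omega_1$, be charts in an approximation $(Y,g)$. Then there are distinct indices $\xi_s$, for $s\in2^{<\omega}$, such that $(c_{\xi_s})_s$ is a tree of charts.
\end{lemma}
\begin{proof}
For $A\subseteq\omega_1$ and $t\in L$, let $A(t)$ be the closure in $2^\omega$ of $\{c_\xi(t):\xi\in A\}$. Say that $A$ \emph{moves} $t$ if $\xi\mapsto c_\xi(t)$ is injective on $A$. Say that $A$ \emph{fixes} $t$ if, for some clopen $V\ni t$, the set $c_\xi(V)$ is the same for all $\xi\in A$.

Every uncountable $A$ has an uncountable subset which moves or fixes $t$. For if no uncountable subset moves $t$, we may assume that $c_\xi(t)=y$ for all $\xi\in A$. Fix a countable base at $y$ of compact open sets. For each $\xi\in A$ choose a member $C\subseteq c_\xi(L)$ of this base, and put $V=c_\xi^{-1}(C)$. One pair $(C,V)$ occurs uncountably often.

Write $L$ as an increasing union of finite sets $L_n$. By recursion on the length of $s$ we choose uncountable sets $A_s\subseteq\omega_1$, decreasing along branches, and distinct indices $\xi_s\in A_s$. Once $\xi_s$ is chosen, fix $\{i_{s,j}:j<\omega\}\subseteq I$ containing the supports of all points of $g(c_{\xi_s}(L))$. Put $J_n=\{i_{s,j}:|s|<n,\ j<n\}$. For $s$ of length $n$ we require:
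\begin{itemize}
\item[(a)] the function $t\mapsto c_\xi(t)\res n$, and the functions $\pi_i\circ g\circ c_\xi$ for $i\in J_n$, do not depend on $\xi\in A_s$;
\item[(b)] $A_s(t)\cap A_s(t')=\emptyset$ for distinct $t,t'\in L_n$;
\item[(c)] $A_s$ moves or fixes each $t\in L_n$;
\item[(d)] if $s'\ne s$ has length $n$, and both $A_s$ and $A_{s'}$ move $t\in L_n$, then $A_s(t)\cap A_{s'}(t)=\emptyset$.
\end{itemize}
Starting from the sets of the previous level, we secure these in turn by finitely many passages to uncountable subsets. For (a), there are only countably many continuous maps from $L$ to a given finite set. For (b), each pair $c_\xi(t),c_\xi(t')$ is separated by one of the countably many clopen subsets of $2^\omega$. Condition (c) was dealt with above. For (d), two uncountable subsets of $2^\omega$ have distinct condensation points, and we take disjoint clopen neighborhoods of these.

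Put $e_s=c_{\xi_s}$, and fix a branch $b$. For $k\ge n$ we have $\xi_{b\res k}\in A_{b\res n}$. So (a) gives uniform convergence, and gives (C2) for $i\in\bigcup_nJ_n$. For all other $i$, every $\pi_i\circ g\circ e_s$ is zero. Since $e_b(t)\in A_{b\res n}(t)$ for all $n$, (b) shows that $e_b$ is injective. If $t$ is unstable along $b$, then no $A_{b\res n}$ fixes $t$, so by (c) these sets move $t$ for all large $n$. Now (d) gives the second property of a tree of charts.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:Y}]
Consider the pairs $(T,h)$, where $T=(e_s)_{s\in2^{<\omega}}$ is a family of maps from one $L\in\mathcal{L}$ into $2^\omega$, and $h:\omega+1\to\Sigma$ is continuous. There are $\ctm$ such pairs. List them as $(T_\alpha,h_\alpha)$, for $\alpha<\ctm$, with each appearing $\ctm$ times. We build a chain of approximations $(Y_\alpha,g_\alpha)$ with $|Y_\alpha|\le|\alpha|+\omega$, starting from the empty one and taking unions at limits.

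At stage $\alpha$, suppose that $T_\alpha$ is a tree of charts in $(Y_\alpha,g_\alpha)$, with domain $L$. For each $(t,y)\in L\times Y_\alpha$, at most one branch $b$ has $t$ unstable and $e_b(t)=y$. There are fewer than $\ctm$ pairs $(t,y)$. So some branch satisfies the hypothesis of Lemma~\ref{l:extend}, and we make the extension it provides. If $T_\alpha$ is not a tree of charts, omit this step. In either case the unused part of $2^\omega$ is uncountable, so it contains a copy of $\omega+1$. Add this copy as a topological summand, and map it into $\Sigma$ by $h_\alpha$. This defines $(Y_{\alpha+1},g_{\alpha+1})$.

Let $(Y,g)$ be the union of the chain. Property (2) is clear. For (1), let $K_\xi$, $\xi<\omega_1$, be compact subsets of $Y$. Enlarging them, and passing to an uncountable subfamily, we may assume that they are the ranges of charts $c_\xi$ with a common domain. Take the tree $T$ given by Lemma~\ref{l:tree}. The ranges of its charts have countable union, and $\ctm$ has uncountable cofinality. So $T$ is a tree of charts in $(Y_\alpha,g_\alpha)$ for all sufficiently large $\alpha$. At such a stage with $T_\alpha=T$, infinitely many of the $K_\xi$ were placed in one compact set.
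\end{proof}

To gain pseudocompactness we alter each point in countably many coordinates, an idea familiar from constructions such as Shakhmatov's \cite{Sh}. The role of $g$ is to make the alteration continuous.

\begin{proof}[Proof of Theorem~\ref{th:pc}]
Take $(Y,g)$ from Proposition~\ref{p:Y}. The compact open subsets of $Y$ are countable and form a base. List them as $C_\gamma$, for $\gamma<\ctm$. Define a continuous $\phi:Y\to2^I$ by
\[\phi(y)(\gamma,\nu)=g(y)(\gamma,\nu)+\chi_{C_\gamma}(y)\pmod 2,\]
and let $X=\phi(Y)$.

If $S\subseteq Y$ is countable, there is a $\nu<\omega_1$ such that $g(y)(\gamma,\nu)=0$ for all $y\in S$ and all $\gamma$. On $S$, the coordinates $(\gamma,\nu)$ of $\phi$ are then the characteristic functions of a base. Hence $\phi$ is an embedding on every countable set. In particular it is injective.

Let $O_n$, $n<\omega$, be non-empty basic open subsets of $2^I$. They depend on a countable set $J$ of coordinates. Choose $\sigma_n\in O_n$ supported in $J$. Some subsequence $(\sigma_{n_k})_k$ converges in $\Sigma$. By (2) there is an embedding $e:\omega+1\to Y$, with $g(e(k))=\sigma_{n_k}$ for $k<\omega$, whose range misses the countable set $\bigcup\{C_\gamma:(\gamma,\nu)\in J\text{ for some }\nu\}$. Then $\phi(e(k))$ agrees with $\sigma_{n_k}$ on $J$, so it lies in $O_{n_k}$, and these points converge to $\phi(e(\omega))$. Taking all $O_n$ equal shows that $X$ is dense in $2^I$, and so has character and weight $\ctm$. The general case then shows that $X$ is selectively sequentially pseudocompact.

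Next let $H\subseteq X$ be compact. If $S\subseteq\phi^{-1}(H)$ is countably infinite, then $\phi(S)$ accumulates at some $\phi(y)\in H$. As $\phi$ embeds $S\cup\{y\}$, the set $S$ accumulates at $y$. So $\phi^{-1}(H)$ is countably compact. Its continuous inclusion in $2^\omega$ is therefore a closed embedding, and $\phi^{-1}(H)$ is compact.

For $K\in\K(Y)$ and $n<\omega$ define a compact subset of $X^2\setminus\Delta$ by
\[F(K,n)=\{(\phi(y),\phi(z)):y,z\in K\text{ and }y\res n\ne z\res n\}.\]
This assignment is order-preserving. By the previous paragraph, any compact $F\subseteq X^2\setminus\Delta$ lies in some $\phi(K)^2$. Its preimage is a compact subset of $K^2\setminus\Delta$, so $F\subseteq F(K,n)$ for some $n$. Thus $\K(Y)\times\omega\tq\KD$. By (1), and since $\omega$ is countable, $\K(Y)\times\omega$ has calibre $(\omega_1,\omega)$.
\end{proof}

\subsection{A Countably Compact Example}

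The next space is of the kind introduced by Ostaszewski \cite{Os}. It is added by a standard type of forcing with finite conditions; compare Koszmider \cite{Ko}. What is new is the computation of the calibre.

\begin{theorem}\label{th:force}
There is a ccc poset of size $\omega_1$ which forces that some locally compact, sequentially compact, non-metrizable space $X$ has $\KD$ of calibre $(\omega_1,\omega)$.
\end{theorem}
\begin{proof}
Let $\infty$ lie above all countable ordinals, and set $\min\emptyset=\infty$. A condition $p$ consists of a finite $A_p\subseteq\omega_1$ and, for each $\alpha\in A_p$, a set $p(\alpha)\subseteq A_p$ with minimum $\alpha$. Put $p(\infty)=\emptyset$. Let $q\le p$ mean that $A_q\supseteq A_p$ and, for every $\gamma\in A_q$,
\[q(\gamma)\cap A_p=p\big(\min(q(\gamma)\cap A_p)\big).\]
This is a partial order. Any new $\alpha$ can be added to a condition by assigning it the set $\{\alpha\}$. If $R$ is an initial segment of $A_p$, then intersecting everything with $R$ gives a condition $p\res R\ge p$.

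\smallskip\noindent\emph{Amalgamation.} Let $p,q$ be conditions and $R=A_p\cap A_q$. Suppose that $u:A_p\to A_q\cup\{\infty\}$ and $v:A_q\to A_p\cup\{\infty\}$ are the identity on $R$, and that for all $\alpha\in A_p$ and $\beta\in A_q$,
\begin{gather*}
u(\alpha)\ge\alpha,\qquad q(u(\alpha))\cap R=p(\alpha)\cap R,\\
v(\beta)\ge\beta,\qquad p(v(\beta))\cap R=q(\beta)\cap R.
\end{gather*}
Define a condition $s$ on $A_p\cup A_q$ by $s(\alpha)=p(\alpha)\cup q(u(\alpha))$ and $s(\beta)=q(\beta)\cup p(v(\beta))$. Then $s(\alpha)\cap A_p=p(\alpha)$ and $s(\alpha)\cap A_q=q(u(\alpha))$, and symmetrically for $\beta$. So $s\le p,q$.

By the $\Delta$-system lemma, among uncountably many conditions there are two, $p$ and $q$, which are order isomorphic and have $R<A_p\setminus R<A_q\setminus R$. Taking $u$ and $v$ equal to $\infty$ off $R$ shows that they are compatible. So the poset is ccc.

\smallskip\noindent\emph{The space.} Let $G$ be generic. Put $x_\alpha=\bigcup\{p(\alpha):p\in G,\ \alpha\in A_p\}$, regarded as a point of $2^{\omega_1}$. For $p\in G$ let $r_p(\alpha)=\min(x_\alpha\cap A_p)$, so that $x_\alpha\cap A_p=p(r_p(\alpha))$. Let $X=\{x_\alpha:\alpha<\omega_1\}$.

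The set $X\cup\{\emptyset\}$ is closed. Indeed, let $z\ne\emptyset$ be in its closure, with $\alpha=\min z$. If $p\in G$ and $\alpha\in A_p$, then $z\cap A_p$ has the form $p(\beta)$, and necessarily $\beta=\alpha$. So $z=x_\alpha$.

Identify $x_\alpha$ with $\alpha$. The sets $r_p^{-1}(\alpha)$, for $p\in G$ with $\alpha\in A_p$, form a base of compact open sets at $\alpha$, and are contained in $\alpha+1$. So $X$ is locally compact and locally countable, hence first countable, and it is not compact. For $p\in G$ let
\[F_p=\{(\alpha,\beta): r_p(\alpha)\text{ and }r_p(\beta)\text{ are distinct members of }A_p\}.\]
These compact open sets form a directed cover of $X^2\setminus\Delta$, so they are cofinal in $\KD$.

\smallskip\noindent\emph{Countable compactness.} Suppose $p^*$ forces that $\dot E\subseteq X$ is infinite with no accumulation point. Take a countable elementary submodel $M$ of a large $H(\theta)$ containing the poset, $p^*$ and $\dot E$. Let $\delta=M\cap\omega_1$. Choose $q\le p^*$, with $\delta\in A_q$, which forces $\dot E\cap r_q^{-1}(\delta)\subseteq\{\delta\}$.

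Let $R=A_q\cap\delta$ and $w=q\res R$. Then $w\in M$ and $w\le p^*$, so $w$ forces that $\dot E$ is not contained in the compact set $r_w^{-1}(R)$. By elementarity there are $p\le w$ in $M$ and $\gamma\in A_p$ such that $p$ forces $\gamma\in\dot E$ and $p(\gamma)\cap R=\emptyset$. Note that $A_p\subseteq\delta$, so $A_p\cap A_q=R$. Amalgamate $p$ and $q$, using $v=\infty$ off $R$, $u(\gamma)=\delta$, and $u(\alpha)=\min(p(\alpha)\cap R)$ for $\alpha\ne\gamma$. The result forces $\gamma\in\dot E\cap r_q^{-1}(\delta)$, a contradiction.

So $X$ is countably compact. Being first countable it is sequentially compact, and being non-compact it is not metrizable.

\smallskip\noindent\emph{The calibre.} Suppose $p^*$ forces that $\dot H_\xi$, $\xi<\omega_1$, are compact subsets of $X^2\setminus\Delta$. For each $\xi$ some $p\le p^*$ forces $\dot H_\xi\subseteq F_p$. By the $\Delta$-system lemma there are distinct indices $\xi_n$, for $n\le\omega$, whose conditions $p_n$ are order isomorphic, have a common root $R$, and satisfy
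\[R<A_{p_0}\setminus R<A_{p_1}\setminus R<\dots<A_{p_\omega}\setminus R.\]
It suffices to show that $p_\omega$ forces $\dot H_{\xi_n}\subseteq F_{p_\omega}$ for infinitely many $n$.

Let $q\le p_\omega$. For every sufficiently large $n<\omega$ we have $A_{p_n}\cap A_q=R$. Let $u:A_{p_n}\to A_{p_\omega}$ be the order isomorphism, and let $v(\beta)=\min(q(\beta)\cap R)$ for $\beta\in A_q$. Since $q\le p_\omega\le p_\omega\res R=p_n\res R$, these maps give an amalgamation $s\le p_n,q$. If $s\in G$, we claim that
\[r_{p_\omega}(\gamma)=u(r_{p_n}(\gamma))\qquad\text{whenever }r_{p_n}(\gamma)\ne\infty.\]
Both sides depend only on $x_\gamma\cap A_s$, so we may assume that $\gamma\in A_s$. If $\gamma\in A_{p_n}$, both sides equal $u(\gamma)$. If $\gamma\in A_q$, then $r_{p_n}(\gamma)=v(\gamma)\in R$, and $r_{p_\omega}(\gamma)=v(\gamma)$ because $R$ is an initial segment of $A_{p_\omega}$. This proves the claim. As $u$ is injective, $s$ forces $\dot H_{\xi_n}\subseteq F_{p_n}\subseteq F_{p_\omega}$.
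\end{proof}

\subsection{Rejection Under the Open Coloring Axiom}

Todor\v{c}evi\'c's Open Coloring Axiom, OCA, says that a graph on a separable metrizable space, with open edge relation, either has an uncountable clique or is a countable union of independent sets. It is consistent with ZFC \cite{To}. We apply it to the graph used for Luzin gaps in \cite{To2}.

\begin{theorem}\label{th:oca}
Assume OCA. Suppose $X$ has a dense subset $D_0$ such that every sequence in $D_0$ has a subsequence converging in $X$. If $\KD$ has calibre $(\omega_1,\omega)$, then $X$ is compact and metrizable.
\end{theorem}
\begin{proof}
We use the following observation twice.
\begin{itemize}
\item[$(\ast)$] If $F\subseteq X^2\setminus\Delta$ is compact, then $X$ is a finite union of sets $W$ with $W^2\cap F=\emptyset$.
\end{itemize}
Indeed, finitely many such open sets cover the first projection of $F$, and the complement of that projection is one more such set.

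Let $D\subseteq D_0$ be countable. We show that $\cl D$ is compact and metrizable. Let $S\subseteq2^D\times2^D$ consist of the pairs $(A,B)$ of subsets of $D$ with disjoint compact closures in $X$. Join $(A,B)$ to $(A',B')$ if $A\cap B'\ne\emptyset$ or $B\cap A'\ne\emptyset$. This relation is open.

Suppose there is an uncountable clique. By the calibre, it has distinct members $(A_n,B_n)$, $n<\omega$, with every $A_n\times B_n$ inside one compact $F\subseteq X^2\setminus\Delta$. For $m<n$ choose $x_{mn}$ in $A_m\cap B_n$ or in $B_m\cap A_n$. By Ramsey's theorem there are $l<m<n$ such that $x_{lm}$ and $x_{mn}$ come from the same alternative and lie in the same set $W$ of $(\ast)$. One of these points is in $A_m$ and the other is in $B_m$. So $W^2$ meets $F$, a contradiction.

Hence $S=\bigcup_nS_n$ with each $S_n$ independent. Let $T_n=\bigcup\{A:(A,B)\in S_n\}$. Every $(A,B)\in S_n$ has $A\subseteq T_n$ and $B\cap T_n=\emptyset$. Define $\sigma:D\to2^\omega$ by $\sigma(d)(n)=\chi_{T_n}(d)$.

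Let $(d_k)_k$ be a sequence in $D$ such that $(\sigma(d_k))_k$ converges. It cannot have subsequences with two different limits in $X$: suitable tails of them would give a member of $S$, and so would be separated by some $T_n$. But each of its subsequences has a convergent subsequence. So $(d_k)_k$ converges in $X$.

Therefore we may define $\psi:\cl{\sigma(D)}\to X$ by $\psi(z)=\lim_k d_k$ whenever $\sigma(d_k)\to z$. Interleaving two sequences shows that $\psi$ is well defined. Let $U$ be a closed neighborhood of $\psi(z)$. There is an open $V\ni z$ with $\sigma^{-1}(V)\subseteq U$, since otherwise we could choose $d_k\notin U$ with $\sigma(d_k)\to z$. Then $\psi(V)\subseteq U$. So $\psi$ is continuous. Its image is compact and metrizable and contains $D$, as required.

It remains to show that some countable $D\subseteq D_0$ is dense. If none is, choose $y_\alpha\in D_0$, for $\alpha<\omega_1$, outside the compact set $C_\alpha=\cl{\{y_\beta:\beta<\alpha\}}$. Infinitely many of the sets $C_\alpha\times\{y_\alpha\}$ lie in one compact $F\subseteq X^2\setminus\Delta$. Then $(y_\beta,y_\alpha)\in F$ for all $\beta<\alpha$ among these indices, which contradicts $(\ast)$.
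\end{proof}

\subsection{Variations and Problems}\label{ssec:VP}

Suppose $\KD$ has calibre $(\omega_1,\omega)$. This property passes to closed subspaces, so every compact $K\subseteq X$ is metrizable, by \cite{GM} or Theorem~\ref{th:diag}. If $A\subseteq X$ is countably compact, then each $A\cap K$ is countably compact and metrizable, hence compact. So the map $F\mapsto F\cap A^2$ shows that $\K(A^2\setminus\Delta)$ also has calibre $(\omega_1,\omega)$. Thus (B)(i) and (B)(iii) are equivalent questions.

\begin{corollary}
For each of the classes of sequentially compact spaces, $k$-spaces, first countable spaces and locally compact spaces, the following is independent of ZFC: every countably compact $X$ in the class, with $\KD$ of calibre $(\omega_1,\omega)$, is metrizable.
\end{corollary}
\begin{proof}
The space of Theorem~\ref{th:force} is in all four classes. For the other direction, Theorem~\ref{th:oca} covers sequentially compact spaces, and the last two classes consist of $k$-spaces. In a countably compact $k$-space every infinite set has a non-closed subset, and so has infinite intersection with some compact set. If the compact sets are metrizable, the space is therefore sequentially compact.
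\end{proof}

So a positive answer to (B)(i) and (B)(iii) cannot be proved in ZFC. What remains open is whether a positive answer, with no further hypothesis on the space, is consistent.

\begin{ques}
Is there, in ZFC, a countably compact, non-metrizable space $X$ such that $\KD$ has calibre $(\omega_1,\omega)$?
\end{ques}

\end{document}
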